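\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Mod}{\mathbb{M}\mathsf{od}}
\newcommand{\KMod}{\mathbb{K}\mathsf{Mod}}
\newcommand{\dMod}{\mathsf{d}\mathbb{K}\mathsf{Mod}}
\newcommand{\nMod}{\mathsf{n}\mathbb{K}\mathsf{Mod}}
\newcommand{\HKl}{\mathbb{H}\text{-}\mathsf{Kl}}
\newcommand{\vEquip}{\mathit{v}\mathcal{E}\mathit{quip}}
\newcommand{\hto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\mapstochar$\hidewidth\cr}}}
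\newcommand{\hS}{\widehat{S}}

\title{Normalization of generalized multicategories\\ by restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The unification of generalized multicategories by Cruttwell and Shulman rests on a
  comparison of three notions. For a monad $T$ preserving bijective-on-objects morphisms,
  object-discrete $T$-monoids are equivalent to normalized ones, and when $T=\Mod(S)$ both
  are equivalent to plain $S$-monoids. We give a simpler proof, in the same generality. By
  placing ordinary and Kleisli horizontal arrows in one virtual double category, we show that
  a $T$-monoid is just an identity-on-objects homomorphism $A\to M$ from a monoid to an
  $S$-monoid. The object-discrete and normalized $T$-monoids are the initial and terminal
  choices of $A$.
\end{abstract}

\tableofcontents

\section{Introduction}

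The morphisms with exactly one input in a multicategory $M$ form a category $M^\flat$. Given
any identity-on-objects functor $A\to M^\flat$, the category $A$ acts on the inputs and outputs
of the morphisms of $M$. Composition in $M$ respects these actions simply because it is
associative, just as a ring homomorphism $A\to M$ makes $M$ a monoid in $A$-bimodules. Among all
choices of $A$ there is an initial one, the discrete category, and a terminal one, $M^\flat$
itself. Neither adds any information to $M$.

This paper is about the general form of that observation. Building on work of Burroni
\cite{Bur71}, Hermida \cite{Her01}, Leinster \cite{Lei04} and others, Cruttwell and Shulman
\cite{CS10} define generalized multicategories as \emph{$T$-monoids}, for a monad $T$ on a
virtual double category. The earlier definitions then fall into three groups. Some give all the
$S$-monoids for a monad $S$ on a virtual equipment $\X$, such as sets and spans. Others use a
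monad $T$ on a virtual equipment $\Mod(\X)$ of monoids and modules, such as categories and
profunctors, and select either the \emph{object-discrete} or the \emph{normalized} $T$-monoids.
The central result of \cite{CS10}, stated there in two parts as Theorems~8.6 and~8.7, reconciles
these. If $T$ preserves bijective-on-objects morphisms, then the object-discrete $T$-monoids are
coreflective, the normalized ones are reflective, and the two are equivalent. If $T=\Mod(S)$,
both are equivalent to $S$-monoids.

The original proof, which is the only earlier one we know, constructs the coreflection, the
reflection, and an inverse to the forgetful functor one after another. Each must be defined on
monoids, homomorphisms, modules and cells, and the many resulting compatibility conditions are
largely left to the reader. We will see that these conditions are instances of restriction of
scalars, so that the three constructions are unnecessary.

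The obstacle to speaking of a homomorphism $A\to M$ is that $A$ is an arrow $X\hto X$ while $M$
is an arrow $X\hto SX$, so that they are monoids in different places. After fixing notation in
\S\ref{sec:equip}, we remove this obstacle in \S\ref{sec:kleisli} by admitting both kinds of
arrow to the horizontal Kleisli construction. In \S\ref{sec:lift} we show that every monad $T$
preserving bijective-on-objects morphisms lies over some monad $S$ on $\X$, which lets us treat
the two theorems together. Then in \S\ref{sec:norm} we identify $T$-monoids with homomorphisms
$A\to M$, and find that their modules and cells do not depend on $A$ at all. The theorem of
Cruttwell and Shulman, which is our Theorem~\ref{thm:main}, follows by taking $A$ initial or
terminal. Along the way we learn that every \emph{normal} monad preserving bijective-on-objects
morphisms is of the form $\Mod(S)$; see Example~\ref{eg:sym}.

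We assume only definitions from the literature, and prove the standard lemmas that we need.
Appendix~\ref{sec:compare} records which ideas come from earlier work.

\section{Virtual equipments}\label{sec:equip}

We use the terminology of \cite{CS10}. A \textbf{virtual double category} has a category of
objects and vertical arrows, horizontal arrows $p\colon X\hto Y$, and cells
$\alpha\colon(p_1,\dots,p_n)\to q$ whose source is a path of length $n\ge0$. We say that $\alpha$
is \textbf{over} $(f,g)$ if these are its left and right vertical sides. Cells have an
associative and unital composition $\beta(\alpha_1,\dots,\alpha_m)$. For $m=0$ this composes a
nullary cell with a vertical arrow, which we usually omit from the notation. We write composites
as terms, with variables standing for identity cells.

A \textbf{functor} preserves all this structure strictly. A \textbf{transformation}
$\sigma\colon F\to F'$ consists of vertical arrows $\sigma_X$ and cells
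$\sigma_p\colon Fp\to F'p$ over them, natural for vertical arrows and for cells. A
\textbf{monad} is a monad in the resulting 2-category.

A cell $c\colon p\to q$ over $(f,g)$ is \textbf{cartesian} if each cell into $q$ over $(fh,gk)$
equals $c\beta$ for a unique $\beta$ over $(h,k)$; then $p$ is the \textbf{restriction} $q(g,f)$.
A unary cell over isomorphisms is cartesian exactly when it is invertible. A \textbf{unit} for
$X$ is an arrow $U_X\colon X\hto X$ with a cell $1\colon()\to U_X$ over identities, such that
substituting $1$ is a bijection from cells with source $(\vec p,U_X,\vec q\,)$ to cells with
source $(\vec p,\vec q\,)$, for any fixed target and sides. A \textbf{virtual equipment} has all
units and restrictions, and a functor is \textbf{normal} if it preserves units. Virtual
equipments, normal restriction-preserving functors, and transformations form a 2-category
$\vEquip$. Monads are never assumed to be normal.

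A \textbf{monoid} is an arrow $A\colon A_0\hto A_0$ with an associative multiplication
$(A,A)\to A$ and a unit $1\colon()\to A$, both over identities. A \textbf{homomorphism} is a cell
$f\colon A\to B$ over $(f_0,f_0)$ preserving these. It is \textbf{bijective on objects}
(\textbf{b.o.}) if $f_0$ is invertible, and \textbf{identity-on-objects} if $f_0=1$. A
\textbf{module} $A\hto B$ is an arrow $A_0\hto B_0$ with commuting left and right actions. A cell
$\alpha$ between modules is \textbf{equivariant} over homomorphisms $(f,g)$ if
\begin{equation}\label{eq:equiv}
\begin{aligned}
  \alpha(a\cdot x_1,\dots,x_n)&=f(a)\cdot\alpha(x_1,\dots,x_n),\\
  \alpha(\dots,x_i\cdot a,x_{i+1},\dots)&=\alpha(\dots,x_i,a\cdot x_{i+1},\dots),\\
  \alpha(x_1,\dots,x_n\cdot a)&=\alpha(x_1,\dots,x_n)\cdot g(a),
\end{aligned}
\end{equation}
or, when $n=0$, if $f(a)\cdot\alpha=\alpha\cdot g(a)$. Monoids, homomorphisms, modules and
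equivariant cells in $\X$ form a virtual double category $\Mod(\X)$, which is 2-functorial in
$\X$. The forgetful functor $V\colon\Mod(\X)\to\X$ is injective on cells with a given boundary.

We regard each monoid as a module over itself. The axioms then have the following immediate
consequence, which will do much of our work:
\begin{equation}\label{eq:self}
  \text{\emph{multiplications, units, homomorphisms and actions are equivariant cells.}}
\end{equation}

\begin{lemma}\label{lem:mod}
  Let $\X$ be a virtual double category.
  \begin{enumerate}
  \item $\Mod(\X)$ has units, with $U_A$ given by $A$ acting on itself.
  \item If $\X$ has restrictions, then so does $\Mod(\X)$, and $V$ preserves and reflects
    cartesian cells.
  \item If $\X$ has units, there is a functor $D\colon\X\to\Mod(\X)$ with $DX=U_X$ and $VD=1$.
    Each vertical arrow $X\to A_0$ extends uniquely to a homomorphism $DX\to A$, and there is a
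    transformation $e\colon DV\to1$ with $Ve=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Given an equivariant $\alpha$, we seek an equivariant $\beta$ with one more variable $a$,
  which reduces to $\alpha$ when $a=1$. Writing $a=a1$ forces
  $\beta(\dots,x,a,y,\dots)$ to be $\alpha(\dots,x\cdot a,y,\dots)$, or $f(a)\cdot\alpha(\dots)$
  if $a$ comes first. This also equals $\alpha(\dots,x,a\cdot y,\dots)$, or
  $\alpha(\dots)\cdot g(a)$ if $a$ comes last. The first formula gives the equivariance of
  $\beta$ to the left of $a$, and the second gives it to the right.

  (ii) Let $q$ be a module, $f$ and $g$ homomorphisms, and $c\colon p\to q$ cartesian in $\X$
  over $(f_0,g_0)$. Define actions on $p$ by $c(a\cdot x)=f(a)\cdot c(x)$ and
  $c(x\cdot b)=c(x)\cdot g(b)$. Cancelling $c$ shows that $p$ is a module, and that $\beta$ is
  equivariant whenever $c\beta$ is. So $c$ is cartesian in $\Mod(\X)$. Every cartesian cell of
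  $\Mod(\X)$ is isomorphic to one of these.

  (iii) The multiplication of $U_X$, its actions on horizontal arrows, and the cell $U_X\to A$
  are uniquely specified by their required values at $1$. Every remaining equation holds
  trivially once $1$ is substituted for the variables of the form $U_X$.
\end{proof}

\begin{lemma}\label{lem:cart}
  A functor $F$ whose domain is a virtual equipment preserves cartesian cells.
\end{lemma}
\begin{proof}
  Let $c\colon p\to q$ be cartesian over $(f,g)$, where $q\colon X\hto Y$. Choose cartesian cells
  $i\colon f_*\to U_X$ over $(f,1)$ and $i'\colon g^*\to U_Y$ over $(1,g)$. Factoring through
  $i$, $i'$ and $c$ gives nullary cells $u$ over $(1,f)$ and $u'$ over $(g,1)$, and a cell
  $w\colon(f_*,q,g^*)\to p$ over identities, such that
  \[ i(u)=1,\qquad i'(u')=1,\qquad cw(x,y,z)=i(x)\cdot y\cdot i'(z). \]
  For $\alpha$ into $Fq$ over $(Ff\circ h,Fg\circ k)$, put
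  $\alpha'=Fw(Fu\circ h,\alpha,Fu'\circ k)$. Applying $F$ to the displayed equations and to
  $1\cdot y\cdot1=y$ gives $(Fc)\alpha'=\alpha$. Also $w(u,c,u')=1_p$, by cancelling $c$, and
  hence $((Fc)\beta)'=\beta$ for every $\beta$ over $(h,k)$. Thus the factorization exists and is
  unique.
\end{proof}

\section{Graded Kleisli arrows}\label{sec:kleisli}

Let $(S,\eta,\mu)$ be a monad on a virtual double category $\X$. We want a setting which contains
both the arrows $X\hto Y$ and the arrows $X\hto SY$. The usual definition of the horizontal
Kleisli construction already provides one, if we keep count of the copies of $S$.

A monotone map $\theta\colon m\to n$ of finite ordinals induces a transformation $S^m\to S^n$,
built from $\eta$ and $\mu$. For a cell $\alpha\colon(p_1,\dots,p_k)\to q$, write
\[ \theta*\alpha=\theta_q(S^m\alpha)=(S^n\alpha)(\theta_{p_1},\dots,\theta_{p_k}), \]
and define $\theta*f$ in the same way for a vertical arrow $f$. Naturality and the monad laws give
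\begin{equation}\label{eq:star}
  (\theta+\theta')*\alpha=\theta*(\theta'*\alpha),\qquad
  (\psi\theta)*\bigl(\beta(\alpha_1,\dots,\alpha_k)\bigr)
  =(\psi*\beta)(\theta*\alpha_1,\dots,\theta*\alpha_k).
\end{equation}

\begin{definition}
  The \textbf{graded Kleisli virtual double category} $\G$ of $S$ has the same objects and
  vertical arrows as $\X$, and the following further data.
  \begin{itemize}
  \item A horizontal arrow $X\hto Y$ consists of a \textbf{degree} $|p|\in\{0,1\}$ and an arrow
    $p\colon X\hto S^{|p|}Y$ of $\X$.
  \item A cell $(p_1,\dots,p_n)\to q$ over $(f,g)$ consists of a map of ordinals
    $\theta\colon|p_1|+\dots+|p_n|\to|q|$, which is unique if it exists, and a cell of $\X$
    \[ \alpha\colon\bigl(p_1,\;S^{|p_1|}p_2,\;\dots,\;S^{|p_1|+\dots+|p_{n-1}|}p_n\bigr)\to q
       \qquad\text{over }(f,\theta*g). \]
  \item Identity cells are those of $\X$. The composite of $(\psi,\beta)$ with cells
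    $(\theta_i,\alpha_i)$ consists of the map $\psi(\theta_1+\dots+\theta_m)$ and the cell
    \[ \beta\bigl(\alpha_1,\;\theta_1*\alpha_2,\;\dots,\;
       (\theta_1+\dots+\theta_{m-1})*\alpha_m\bigr). \]
  \end{itemize}
\end{definition}

The last expression makes sense: if $\alpha_i$ and $\alpha_{i+1}$ meet along $f_i$ in $\G$, then
the corresponding cells meet along $(\theta_1+\dots+\theta_i)*f_i$ in $\X$. The unit laws are
immediate. By \eqref{eq:star}, both ways of composing three rows of cells amount to acting on
each cell by the sum of the maps to its left in its row, and then composing in $\X$. So
composition is associative. Note that if $\alpha_1,\dots,\alpha_{m-1}$ have targets of degree
$0$, the composite is just $\beta(\alpha_1,\dots,\alpha_m)$ computed in $\X$.

The arrows of degree $0$ and the cells between them form $\X$. Those of degree $1$ form the
\textbf{horizontal Kleisli} virtual double category $\HKl(\X,S)$ of \cite[Definition~4.1]{CS10}.
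An \textbf{$S$-monoid} is a monoid of degree $1$, and one writes
\[ \KMod(\X,S)=\Mod(\HKl(\X,S)). \]
If $\X$ has restrictions, then the arrows $p(Sg,f)$ are restrictions in $\HKl(\X,S)$, and so
$\KMod(\X,S)$ is a virtual equipment by Lemma~\ref{lem:mod}.

The underlying category of a multicategory now has a universal property.

\begin{lemma}\label{lem:flat}
  Suppose $\X$ has restrictions, and let $M$ be an $S$-monoid. Then $M^\flat=M(\eta,1)$ is a
  monoid of degree $0$, and its defining cell $\chi\colon M^\flat\to M$ is an identity-on-objects
  homomorphism in $\G$. Every homomorphism to $M$ from a monoid of degree $0$ factors uniquely
  through $\chi$.
\end{lemma}
\begin{proof}
  A cell of $\G$ into $M$ over $(f,g)$, whose source has total degree $0$, is a cell of $\X$ over
  $(f,\eta g)$. It therefore factors uniquely through $\chi$. Thus $\chi(aa')=\chi(a)\chi(a')$
  and $\chi(1)=1$ define a multiplication and a unit on $M^\flat$. The monoid laws, and the
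  homomorphism laws for factorizations, follow by cancelling $\chi$.
\end{proof}

We write $\hS$ for the monad $\Mod(S)$ on $\Mod(\X)$. Its Kleisli arrows can also be described
using $\G$.

\begin{lemma}\label{lem:swap}
  $\HKl(\Mod(\X),\hS)$ is the part of $\Mod(\G)$ consisting of the monoids of degree $0$, the
  modules of degree $1$, and all homomorphisms and cells between them.
\end{lemma}
\begin{proof}
  The structure cells of monoids of degree $0$, their homomorphisms, and their actions all have
  identity maps of ordinals. A right action $(p,B)\to p$ in $\G$ is a cell $(p,SB)\to p$ in $\X$,
  so the module laws in $\G$ say that $p$ is a module $A\hto\hS B$ in $\X$.

  Now take modules $p_i\colon A^{i-1}\hto A^i$ and a cell
  $(\theta,\alpha)\colon(p_1,\dots,p_n)\to q$ of $\G$, and read \eqref{eq:equiv} in $\G$. The
  first equation is unchanged in $\X$. The second relates the actions of $\hS^iA^i$ on
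  $S^{i-1}p_i$ and $S^ip_{i+1}$. The third concerns the action of $\hS^nA^n$ on $S^{n-1}p_n$, and
  has $\theta*g$ in place of $g$, as does the equation for $n=0$. Together these say that
  $\alpha\colon(p_1,\hS p_2,\dots,\hS^{n-1}p_n)\to q$ is equivariant over $(f,\theta*g)$.
  On both sides, composition is that of $\HKl(\X,S)$.
\end{proof}

\section{Liftings of monads}\label{sec:lift}

From now on $\X$ is a virtual equipment. Lemma~\ref{lem:swap} is all we need for monads of the
form $\hS$. To reach an arbitrary monad $T$ preserving b.o.\ morphisms, we show that $T$ differs
from some $\hS$ only by a further restriction of scalars.

\begin{definition}
  A monad $T$ on $\Mod(\X)$ \textbf{lifts} a monad $S$ on $\X$ if $VT=SV$, $V\eta=\eta V$ and
  $V\mu=\mu V$.
\end{definition}

For instance, $\hS$ lifts $S$. Any lifting preserves b.o.\ morphisms, because $(Tf)_0=S(f_0)$.

\begin{lemma}\label{lem:descend}
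  Every monad $T$ on $\Mod(\X)$ which preserves b.o.\ morphisms is isomorphic to a lifting.
\end{lemma}
\begin{proof}
  Put $S=VTD$ and $\varphi=VTe\colon SV\to VT$. Each $e_A$ is b.o., so $\varphi_A$ is invertible.
  Each $e_p$ is an identity in $\X$, hence cartesian. So $\varphi_p$ is cartesian by
  Lemma~\ref{lem:cart}, and therefore invertible. Transport the monoids $TA$ (by restriction) and
  the modules $Tp$ along $\varphi$. This replaces $T$ by an isomorphic monad with $VT=SV$.

  Now $VT^ke=S^kVe$ is an identity for every $k$, so naturality with respect to $e$ gives
  $V\eta=(V\eta D)V$ and $V\mu=(V\mu D)V$. Thus $T$ lifts $(S,V\eta D,V\mu D)$, whose monad laws
  are those of $T$ composed with $V$ and $D$.
\end{proof}

Suppose that $T$ lifts $S$. For a monoid $A$, the arrow $SA$ underlies the module $TU_A$, so $TA$
acts on it. We define a cell $\kappa_A\colon TA\to SA$ of $\X$ by
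\[ \kappa_A(t)=t\cdot S1. \]

\begin{lemma}\label{lem:kappa}
  Let $T$ lift $S$.
  \begin{enumerate}
  \item If $p$ is a module with actions $l$ and $r$, the actions on $Tp$ are
    $t\cdot x=Sl(\kappa t,x)$ and $x\cdot t=Sr(x,\kappa t)$.
  \item The $\kappa_A$ form a morphism of monads $\kappa\colon T\to\hS$ with $V\kappa=1$.
  \item Restricting right actions along $\kappa$ gives a functor
    $\HKl(\Mod(\X),\hS)\to\HKl(\Mod(\X),T)$, which fixes objects, vertical arrows, and all
    underlying arrows and cells of $\X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) By \eqref{eq:self}, we may apply $T$ to $l$, $r$ and $1$. So $Sl$, $Sr$ and $S1$ are
  equivariant for the actions supplied by $T$. Hence
  $Sl(t\cdot S1,x)=t\cdot Sl(S1,x)=t\cdot x$. The other formula is symmetric, since
  $t\cdot S1=S1\cdot t$.

  (ii) We have $\kappa(1)=S1$, and (i) for $p=U_A$ gives
  $\kappa(t)\kappa(t')=t\cdot\kappa(t')=\kappa(tt')$. A homomorphism $f$ is a cell $U_A\to U_B$,
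  so $Sf$ is equivariant over $(Tf,Tf)$, and $Sf(\kappa t)=\kappa(Tf(t))$. By (i), the identity
  of $Sp$ is a cell $Tp\to\hS p$ over $(\kappa,\kappa)$. Thus $\kappa$ is a transformation with
  $V\kappa=1$.

  Any transformation $\sigma\colon F\to\hS$ is determined by $V\sigma$, because
  \[ \sigma_A(t)=\sigma_A(t)\cdot S1=\sigma_{U_A}(t\cdot F1). \]
  The two laws for a morphism of monads hold after applying $V$, so they hold.

  (iii) Let $p'\colon A\hto TB$ be the restriction of $p\colon A\hto\hS B$. The transformation
  $\kappa^k\colon T^k\to\hS^k$ induced by $\kappa$ gives a cell $T^kp'\to T^kp\to\hS^kp$ over
  $(\kappa^k,\kappa^{k+1})$, which is an identity in $\X$. Suppose that
  $\alpha\colon(p_1,\dots,\hS^{n-1}p_n)\to q$ is equivariant over $(f,\theta*g)$. Composing with
  these cells shows that $\alpha\colon(p'_1,\dots,T^{n-1}p'_n)\to q$ is equivariant, with right
  side $(\theta*g)\kappa^n$. By (ii) this side equals $\kappa(\theta*g)$, with $*$ now formed
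  using $T$. So $\alpha$ is equivariant into $q'$ over $(f,\theta*g)$. Composition is preserved,
  since it is computed in $\HKl(\X,S)$.
\end{proof}

\section{Normalization}\label{sec:norm}

We can now carry out the argument described in the introduction. First we recall the two classes
of $T$-monoids to be compared.

\begin{definition}
  Let $T$ be a monad on $\Mod(\X)$. A $T$-monoid $M\colon A\hto TA$ is \textbf{object-discrete}
  if $A$ has the form $DX$. It is \textbf{normalized} if the cell $U_A\to M$ over $(1,\eta)$
  induced by its unit is cartesian.
\end{definition}

Taking all arrows and cells between such objects gives the sub-virtual-equipments
$\dMod(\Mod(\X),T)$ and $\nMod(\Mod(\X),T)$ of $\KMod(\Mod(\X),T)$, which we abbreviate to $\dMod$
and $\nMod$.

If $T$ lifts $S$, then $V$ induces a functor $\HKl(\Mod(\X),T)\to\HKl(\X,S)$, and hence a
forgetful functor
\[ P\colon\KMod(\Mod(\X),T)\to\KMod(\X,S). \]
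Both are injective on cells with a given boundary. To describe what $P$ forgets, we define a
virtual double category $\J$ as follows.
\begin{itemize}
\item An object is an identity-on-objects homomorphism $j\colon A\to M$ in $\G$, where $A$ has
  degree $0$ and $M$ has degree $1$.
\item A vertical arrow from $j\colon A\to M$ to $j\colon B\to N$ is a pair of homomorphisms
  $f\colon A\to B$ and $h\colon M\to N$ with $jf=hj$.
\item Horizontal arrows and cells are those of $\KMod(\X,S)$, with $A$ and $f$ ignored.
\end{itemize}

\begin{proposition}\label{prop:structure}
  If $T$ lifts $S$, there is an isomorphism $\J\cong\KMod(\Mod(\X),T)$ over $\KMod(\X,S)$. It
  takes $j\colon A\to M$ to a $T$-monoid on $A$, which is normalized exactly when the induced
  homomorphism $A\to M^\flat$ is invertible.
\end{proposition}
\begin{proof}
  Restriction of scalars along the homomorphisms $j$ is a functor $\J\to\Mod(\G)$, taking
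  $j\colon A\to M$ to $A$. By Lemmas~\ref{lem:swap} and~\ref{lem:kappa}(iii), it gives a functor
  \[ \J\to\HKl(\Mod(\X),\hS)\to\HKl(\Mod(\X),T) \]
  which changes no underlying arrow or cell of $\X$. By \eqref{eq:self}, the multiplication and
  unit of $M$, the homomorphisms $h$, and the actions on modules are all cells of $\J$. They are
  therefore cells of $\HKl(\Mod(\X),T)$, and they satisfy the same equations there. This defines
  a functor $\Psi\colon\J\to\KMod(\Mod(\X),T)$ over $\KMod(\X,S)$.

  On cells with a given boundary, $P\Psi$ is bijective and $P$ is injective, so $\Psi$ is
  bijective. It is injective on objects and arrows, since $j$ can be recovered from the left
  action of $A$ on $M$ by
  \begin{equation}\label{eq:j}
    j(a)=a\cdot1.
  \end{equation}

  For surjectivity, take \eqref{eq:j} as the definition of $j$ for an arbitrary $T$-monoid. Let
  $p$ be a module from a $T$-monoid $M$ on $A$ to a $T$-monoid $N$ on $B$. Write $\lambda$ and
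  $\rho$ for the actions of $M$ and $N$, and dots for those of $A$ and $TB$. Since $\lambda$ and
  $\rho$ are unital and equivariant, we have
  \begin{equation}\label{eq:recover}
  \begin{aligned}
    a\cdot x&=a\cdot\lambda(1,x)=\lambda(j(a),x)&&\text{in }\G,\\
    x\cdot t&=\rho(x\cdot t,S1)=\rho(x,t\cdot S1)=\rho(x,Sj(\kappa t))&&\text{in }\X.
  \end{aligned}
  \end{equation}
  The last step is Lemma~\ref{lem:kappa}(i) for the module $N\colon B\hto TB$. Taking $p=M$ gives
  $j(a)j(a')=a\cdot j(a')=j(aa')$, and clearly $j(1)=1$. So $j$ is an object of $\J$. The
  equations \eqref{eq:recover} now say that the actions of $A$ and $TB$ are those which $\Psi$
  assigns. Hence every $T$-monoid and every module is in the image of $\Psi$. So is every
  $T$-monoid homomorphism $h$ with vertical part $f$, because
  $hj(a)=h(a\cdot1)=f(a)\cdot1=jf(a)$.

  Finally, by the proof of Lemma~\ref{lem:mod}(i), the cell $U_A\to M$ induced by the unit is
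  \eqref{eq:j}. By Lemma~\ref{lem:mod}(ii) it is cartesian exactly when $j$ is cartesian in $\X$,
  that is, when its factorization through $\chi$ is invertible.
\end{proof}

\begin{corollary}\label{cor:adjoints}
  If $T$ lifts $S$, there are adjunctions $L\dashv P\dashv R$ in $\vEquip$ with $PL=PR=1$. The
  restrictions of $P$ to $\dMod$ and $\nMod$ are equivalences, with inverses $L$ and $R$
  respectively.
\end{corollary}
\begin{proof}
  We work in $\J$. By definition, horizontal arrows and cells lift uniquely along $P$ once their
  boundaries are lifted. Given objects $A\to M$ and $B\to N$, a homomorphism $h\colon M\to N$
  induces a homomorphism $A\to N^\flat$ by Lemma~\ref{lem:flat}, and a lift of $h$ is a
  factorization of this through $B\to N^\flat$. There is exactly one if $A=DM_0$, by
  Lemma~\ref{lem:mod}(iii), and exactly one if $B\to N^\flat$ is invertible.

  Consequently the assignments
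  \[ LM=(\chi e\colon DM_0\to M),\qquad RM=(\chi\colon M^\flat\to M) \]
  extend uniquely to functors with $PL=PR=1$, and the identity of $P$ lifts uniquely to
  transformations $\varepsilon\colon LP\to1$ and $\nu\colon1\to RP$. Uniqueness gives
  $\varepsilon L=1$ and $\nu R=1$. With $P\varepsilon=1$ and $P\nu=1$, these are the triangle
  identities. Moreover $\varepsilon$ is invertible on $\dMod$ and $\nu$ is invertible on $\nMod$,
  since there the identities lift uniquely in both directions.

  All three functors take a monoid acting on itself to a monoid acting on itself, with the same
  unit cell, so they are normal. They preserve restrictions by Lemma~\ref{lem:cart}.
\end{proof}

\begin{theorem}[{\cite[Theorems 8.6 and 8.7]{CS10}}]\label{thm:main}
  For a virtual equipment $\X$ and a monad $T$ on $\Mod(\X)$ preserving b.o.\ morphisms, the
  following hold in $\vEquip$.
  \begin{enumerate}
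  \item The inclusion of $\dMod$ in $\KMod(\Mod(\X),T)$ has a right adjoint.
  \item The inclusion of $\nMod$ in $\KMod(\Mod(\X),T)$ has a left adjoint.
  \item The composite adjunction $\dMod\rightleftarrows\nMod$ is an adjoint equivalence.
  \end{enumerate}
  For any monad $S$ on $\X$, the monad $T=\Mod(S)$ preserves b.o.\ morphisms, and in addition:
  \begin{enumerate}\setcounter{enumi}{3}
  \item The forgetful functors to $\KMod(\X,S)$ commute with the two inclusions and their
    adjoints, and those defined on $\dMod$ and $\nMod$ are equivalences.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Restriction along an isomorphism of monads gives an equivalence between their virtual
  equipments of monoids, respecting object-discreteness and normalization. So by
  Lemma~\ref{lem:descend} we may assume that $T$ lifts a monad $S$, as $\Mod(S)$ already does.

  By Corollary~\ref{cor:adjoints}, $P$ restricts to equivalences on $\dMod$ and $\nMod$, which
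  identify their inclusions with $L$ and $R$. Hence $LP$ is the adjoint in (i) and $RP$ is the
  adjoint in (ii). The left adjoint in (iii) is $RP\colon\dMod\to\nMod$, which is a composite of
  two equivalences, so the unit and counit are invertible. The commutativity in (iv) is
  $PLP=P=PRP$.
\end{proof}

The proof gives (iv) for every lifting of $S$. We end with two examples, showing how a lifting
can relate to $\Mod(S)$.

\begin{example}
  Let $\X$ consist of sets and relations, so that monoids are preorders. Let $T$ fix objects and
  vertical arrows, and send every module to the total relation. This is a monad which is not
  normal. It lifts the monad $S$ with the same description, and $\kappa_A$ is the map from $A$ to
  the chaotic preorder on $A_0$. A $T$-monoid is just a preorder and an $S$-monoid is just a set.
  The functors $L$ and $R$ give a set its discrete and chaotic preorders.
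\end{example}

\begin{example}\label{eg:sym}
  The cell $\kappa_A$ is the canonical comparison $U_{TA}\to TU_A$, so $\kappa$ is invertible
  exactly when $T$ is normal. Thus, up to isomorphism, the monads $\Mod(S)$ are precisely the
  normal monads preserving b.o.\ morphisms.

  This applies to the monad for symmetric strict monoidal categories, on categories and
  profunctors. Here $SX$ is the set of finite lists in $X$, and for a matrix of sets $p$ we have
  \[ Sp\bigl((y_1,\dots,y_n),(x_1,\dots,x_n)\bigr)
     =\coprod_{\sigma\in\Sigma_n}\prod_{i=1}^n p(y_{\sigma(i)},x_i), \]
  with empty entries for lists of different lengths. So symmetric multicategories are plain
  $S$-monoids in sets and matrices. The same reasoning applies to the monad for strictly
  associative finite products. The examples in \cite[\S8]{CS10} state that these two monads are
  not of the form $\Mod(S)$. That statement needs the extra requirement that $S$ be normal; the
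  theorems there are unaffected.
\end{example}

\appendix
\section{Comparisons to earlier work}\label{sec:compare}

\subsection{The original proof}

Theorem~\ref{thm:main} is due to Cruttwell and Shulman, and the functors obtained here
necessarily agree with theirs up to isomorphism. The monoid $M(\eta,1)$ appears in their
reflection, and a case of the second formula in \eqref{eq:recover} appears in their inverse to
the forgetful functor. They also describe $T$-monoids as maps $A\to M$ for the free monoidal and
symmetric monoidal category monads, and for the identity monad. For the latter on spans, see also
\cite[Corollary~3.11]{Che11}. Proposition~\ref{prop:structure} extends this description to every
monad under consideration, together with its modules and cells.

Lemma~\ref{lem:mod} collects Propositions~5.5 and~7.4 and part of Proposition~5.14 of
\cite{CS10}, and $\kappa$ is an instance of the universal property of $\Mod$ in the last of
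these. Lemma~\ref{lem:cart} is the virtual form of \cite[Theorem~6.4]{Shu08}, stated as
\cite[Theorem~7.24]{CS10}. Both lemmas are needed in the original proof as well.

Beyond these, our proof adds the grading and the two lemmas of \S\ref{sec:lift}. In exchange it
does without the three separate constructions, and without the functoriality of the Kleisli
construction, for which \cite{CS10} refers to a sequel. (That functoriality is studied in a
related setting in \cite{Chi14}.) The equivariance of multiplications, units, homomorphisms,
actions and general cells is obtained in one step from \eqref{eq:self}, and the adjunctions come
from uniqueness of lifts.

\subsection{Related constructions}

The use of normalization goes back to Hermida \cite{Her01}, and the construction $\Mod$ for
virtual double categories to Leinster \cite[\S5.3]{Lei04}. Lack and Street \cite{LS14} prove a
result of a similar kind for skew monoidal categories: passing to modules over the unit does not
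change the monoids.

Grading Kleisli arrows by the objects of a monoidal category is a familiar idea. Our $\G$ is a
dual and virtual analogue of the Para double category described by Capucci and Myers \cite{CM24},
for the action of finite ordinals given by $S$, cut down to degrees $0$ and $1$. We have used
terms only as abbreviations for composites; a formal internal language for virtual double
categories is developed in \cite{Nas24}.

\begin{thebibliography}{Che11}

\bibitem[Bur71]{Bur71}
Albert Burroni.
\newblock $T$-cat\'egories (cat\'egories dans un triple).
\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle}, 12:215--321, 1971.

\bibitem[Che11]{Che11}
Eugenia Cheng.
\newblock Distributive laws for Lawvere theories.
\newblock arXiv:1112.3076, 2011.

\bibitem[Chi14]{Chi14}
Dimitri Chikhladze.
\newblock Lax formal theory of monads, monoidal approach to bicategorical structures and
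generalized operads.
\newblock arXiv:1412.4628, 2014.

\bibitem[CM24]{CM24}
Matteo Capucci and David Jaz Myers.
\newblock Contextful arrows via wreath products.
\newblock arXiv:2410.21889, 2024.

\bibitem[CS10]{CS10}
G.~S.~H. Cruttwell and Michael~A. Shulman.
\newblock A unified framework for generalized multicategories.
\newblock {\em Theory Appl. Categ.}, 24:580--655, 2010. arXiv:0907.2460.

\bibitem[Her01]{Her01}
Claudio Hermida.
\newblock From coherent structures to universal properties.
\newblock {\em J. Pure Appl. Algebra}, 165:7--61, 2001.

\bibitem[Lei04]{Lei04}
Tom Leinster.
\newblock {\em Higher operads, higher categories}.
\newblock London Math. Soc. Lecture Note Series 298. Cambridge University Press, 2004.

\bibitem[LS14]{LS14}
Stephen Lack and Ross Street.
\newblock On monads and warpings.
\newblock arXiv:1408.4953, 2014.

\bibitem[Nas24]{Nas24}
Hayato Nasu.
\newblock An internal logic of virtual double categories.
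\newblock arXiv:2410.06792, 2024.

\bibitem[Shu08]{Shu08}
Michael Shulman.
\newblock Framed bicategories and monoidal fibrations.
\newblock {\em Theory Appl. Categ.}, 20:650--738, 2008.

\end{thebibliography}

\end{document}
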